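\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cyclotomic difference sets by reduction modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020: 05B10, 11T22, 11T24.
Keywords: difference set, Gauss period, Gauss sum, Newton's identities.}

\maketitle

\begin{abstract}
Xia proved that the $m$th powers in a finite field, with or without zero, never form a nontrivial difference set if $m\leqslant22$ is even and $m\neq2,4,8$. His proof depends on Gr\"obner bases computed by machine. We give a short proof that can be checked entirely by hand. Its main step applies Newton's identities to Gauss periods modulo $2$. We also shorten the proof of his classification for odd $m$.
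\end{abstract}

\section{Introduction}

Let $D$ be a $k$-element subset of an additive abelian group of order $v$. If every nonzero element of the group can be written as $x-y$ with $x,y\in D$ in exactly $\lambda$ ways, then $D$ is a \emph{$(v,k,\lambda)$-difference set}. Counting all differences gives
\begin{equation}\label{count}
k(k-1)=\lambda(v-1).
\end{equation}
The \emph{order} of $D$ is $n=k-\lambda$, and $D$ is \emph{nontrivial} if $n>1$.

\begin{notation}
Throughout, $m$ and $f$ are positive integers such that $q=mf+1$ is a power of a prime $p$. We write $H=H_{q,m}$ for the subgroup of $m$th powers in $\F_q^*$, and put $M=M_{q,m}=H\cup\{0\}$.
\end{notation}

Difference sets of the form $H$ or $M$ are called \emph{cyclotomic} or \emph{modified cyclotomic}, respectively. Paley \cite{Paley} found examples with $m=2$, Chowla \cite{Chowla} with $m=4$, and Lehmer \cite{Lehmer} with $m=8$. For prime fields, Lehmer also excluded odd $m$ and $m=6$. The values $m=10,12,14,16,18,20$ were then excluded for prime fields one at a time \cite{Wh10,Wh12,Muskat,Ev16,BF,Ev20}, largely by evaluating cyclotomic numbers. The connection with flag-transitive projective planes is described in \cite{TZ}.

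Xia \cite{Xia} treated all finite fields. He showed that $M_{16,3}$ is the only nontrivial example with $m$ odd, and that there is no nontrivial example with
\begin{equation}\label{list}
m\in\{6,10,12,14,16,18,20,22\}.
\end{equation}
For the second result he derived polynomial systems from Gauss sums and solved them with a computer algebra system. Later machine computations, for prime fields, excluded $m=24$ \cite{EV} and, for $H$, the values $m=26$ and $32$ \cite{Xia2}.

In this paper we prove both results of \cite{Xia} without a computer (see Theorems \ref{odd} and \ref{main}). Modulo $2$, squaring permutes the Gauss periods, so their known correlations turn into vanishing power sums. Newton's identities then either give a contradiction or show that the periods agree modulo $2$ with those of the trivial difference set $\{1\}$ in $\F_{m+1}$. The duplication formula lifts such a congruence to an equality, which is impossible. This settles $m=6,12,14,20,22$, and leaves only $m=10$ and one special case each of $m=16$ and $m=18$. These three follow from a few linear relations among products of Gauss sums.

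Several ingredients come from earlier work. The identities in Section~\ref{nec} are those of \cite{Xia} in another normalization, and our proof for odd $m$ condenses the one given there; everything needed is proved again below. The Frobenius action on periods is used in \cite{Xia2} at primes not dividing $qm$, where the resulting systems are solved by machine. We work at the prime $2$, which divides $m$. For prime fields, the parity criterion in Lemma~\ref{order}(a) goes back to Lehmer \cite{Lehmer}, and Lemma~\ref{order}(b) to Muskat \cite{Muskat}. Applying Newton's identities to vanishing power sums is a standard device for BCH codes \cite{ACS}. The three remaining cases follow the classical practice of reducing to a few Jacobi sums, as in \cite{Wh10,Ev16,BF}.

Section~\ref{pre} recalls the standard facts that we use, and Section~\ref{nec} derives the identities satisfied by the periods. Section~\ref{two} disposes of odd $m$ and then carries out the reduction modulo $2$ and the lifting. Section~\ref{res} treats the remaining cases and completes the proof.

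\section{Preliminaries}\label{pre}

\subsection{Gauss sums}

Fix a nontrivial additive character $\psi$ of $\F_q$. For a character $\chi$ of $\F_q^*$, let $G(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)$. For odd $q$ we denote the quadratic character by $\rho$, and recall that $\rho(2)=1$ if and only if $q\equiv\pm1\pmod8$. The following is \cite[Theorems 1.1.4 and 11.3.5]{BEW}. Part (b) is the Davenport--Hasse product formula, which we need only for $j=2,3$.

\begin{proposition}\label{gauss}
Let $\chi$ be a nontrivial character of $\F_q^*$.
\begin{itemize}
\item[(a)] $|G(\chi)|^2=q$ and $G(\chi)G(\ol\chi)=\chi(-1)q$.
\item[(b)] If $\kappa$ is a character of order $j$ and $\chi^j\neq1$, then
$$
\prod_{i=0}^{j-1}G(\chi\kappa^i)=\ol\chi^{\,j}(j)\,G(\chi^j)\prod_{i=1}^{j-1}G(\kappa^i).
$$
\end{itemize}
\end{proposition}

\subsection{Newton's identities}

Let $x$ run over a finite multiset in a field of characteristic $2$. Write $\prod_x(1+xX)=\sum_ie_iX^i$ and $P_i=\sum_xx^i$. Then $P_{2i}=P_i^2$, and Newton's identities give
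\begin{equation}\label{newton}
e_i=P_i+e_1P_{i-1}+\dots+e_{i-1}P_1\quad\text{for odd }i.
\end{equation}

\section{Necessary conditions}\label{nec}

For $m=1$ the sets $H$ and $M$ are trivial difference sets. So let $m>1$, and let $D\in\{H,M\}$ be a difference set of order $n$. By \eqref{count}, $f=\lambda m+1$ if $D=H$, and $f=\lambda m-1$ if $D=M$.

\begin{notation}
Let $\Gamma=\F_q^*/H$, a cyclic group of order $m$. Integers prime to $p$ will also denote their classes in $\Gamma$. Put
$$
c=\begin{cases}-1&\text{if }D=H,\\ m-1&\text{if }D=M,\end{cases}
\qquad N=\frac n{c^2},\qquad Q=\frac q{c^2}.
$$
For $a\in\Gamma$ and a character $\chi$ of $\Gamma$, define the \emph{period} $y_a$ and its transform by
$$
y_a=-\frac1c\sum_{x\in D}\psi(ax),\qquad Y(\chi)=\sum_{a\in\Gamma}\chi(a)y_a.
$$
\end{notation}

Thus $Y(1)=-1$ and $Y(\chi)=-G(\chi)/c$ for $\chi\neq1$. If $m$ is even, then $f$ is odd, so $-1$ is the element of order $2$ in $\Gamma$, and $\rho$ is the character of order $2$ of $\Gamma$.

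\begin{lemma}\label{rel}
For all $a,b\in\Gamma$ with $b\neq1$, and all characters $\theta\neq1$ of $\Gamma$,
\begin{gather}
\sum_{t\in\Gamma}y_t=-1,\qquad y_ay_{-a}=N,\qquad m^2N=1+(m-1)Q,\label{R1}\\
\sum_{t\in\Gamma}y_ty_{-tb}=mN-Q=\frac{1-mN}{m-1},\label{R2}\\
\sum_\chi\chi(-1)Y(\chi)Y(\theta\ol\chi)=0.\label{R3}
\end{gather}
If $m$ is even, then also
\begin{equation}\label{R4}
\sum_{t\in\Gamma}\rho(t)y_ty_{a^2/t}=Y(\rho)(y_{2a}+y_{-2a}).
\end{equation}
\end{lemma}

\begin{proof}
We have $y_{-a}=\ol{y_a}$ and $c^2|y_a|^2=|D|+\lambda\sum_{x\neq0}\psi(ax)=n$. As $|Y(\chi)|^2=Q$ for $\chi\neq1$, orthogonality shows that $\sum_ty_ty_{-tb}$ equals $(1-Q)/m$ for $b\neq1$, while for $b=1$ it equals $(1-Q)/m+Q$. The latter value is $mN$, which gives \eqref{R1} and \eqref{R2}. Substituting $y_{-t}=m^{-1}\sum_\chi Y(\chi)\ol\chi(-t)$ in $\sum_t\theta(t)y_ty_{-t}=0$ gives \eqref{R3}.

Both sides of \eqref{R4} are invariant under $a\mapsto-a$. It therefore suffices to compare them after multiplying by $\chi^2(a)$ and summing over $a$. Each $s\in\Gamma$ has $1+\rho(s)$ square roots, so the left side gives $2Y(\chi)Y(\chi\rho)$. The right side gives $2\ol\chi(4)Y(\rho)Y(\chi^2)$. These agree trivially if $\chi^2=1$, and by Proposition~\ref{gauss}(b) otherwise.
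\end{proof}

\begin{lemma}\label{Q}
If $D$ is nontrivial and $m\geqslant4$ is even, then $Q>1$ and $Q\neq m+1$.
\end{lemma}

\begin{proof}
If $D=H$, then $Q=q>m+1$. If $D=M$, then $q=\lambda m^2-m+1>(m-1)^2$, and $(m-1)^2(m+1)$ is not a prime power.
\end{proof}

\section{Existence conditions via reduction modulo $2$}\label{two}

\subsection{Odd $m$}

\begin{theorem}\label{odd}
Let $m$ be odd. Then $H_{q,m}$ is not a nontrivial difference set, and $M_{q,m}$ is one if and only if $(q,m)=(16,3)$.
\end{theorem}

\begin{proof}
Suppose that $D$ is nontrivial. Here $-1\in H$, so every $y_a$ is $\pm\sqrt N$. By \eqref{R1}, $c^2=t^2n$ for an odd integer $t$. Hence $D=M$, $n=\lambda(m-1)$ and $m-1=t^2\lambda$. It follows that $q=\lambda m^2-(m-1)=\lambda(m^2-t^2)$ is even, and so is a power of $2$. The left side of \eqref{R2} lies in $N\Z$, so $n\mid q$. Now $t^2\mid n\mid q$ forces $t^2=1$, whence $q=(m-1)^2(m+1)$. Thus $m=3$ and $q=16$.

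Conversely, the only nontrivial $\F_2$-linear relation among the five elements of $H_{16,3}$ is that their sum vanishes. The $15$ sums of two distinct elements of $M_{16,3}$ are therefore distinct and nonzero, and $M_{16,3}$ is a $(16,6,2)$-difference set.
\end{proof}

\subsection{Periods modulo $2$}

From now on $D$ is nontrivial and $m=2\ell$ is as in \eqref{list}.

\begin{notation}
Let $d$ be the order of $2$ in $\Gamma/\{\pm1\}$, so that $d\mid\ell$. Let $\OO$ be the localization of $\Z[e^{2\pi i/p},e^{2\pi i/(m+1)}]$ at a prime above $2$. Since $p$ and $m+1$ are odd, $\OO$ is a discrete valuation ring with maximal ideal $2\OO$. As $c$ is odd, $y_a\in\OO$. Write $x_a$ for its image in the field $\OO/2\OO$.
\end{notation}

The definition of $y_a$, together with \eqref{R1} and \eqref{R2}, gives
\begin{equation}\label{mod2}
x_{2a}=x_a^2,\qquad\sum_ax_a=1,\qquad
\sum_ax_ax_{-ab}=\begin{cases}1&\text{if }b\neq1,\\0&\text{if }b=1.\end{cases}
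\end{equation}

\begin{lemma}\label{order}
The following statements hold.
\begin{itemize}
\item[(a)] $n$ is odd if and only if $2\neq1$ in $\Gamma$.
\item[(b)] If $m\in\{6,14,22\}$, then $d=\ell$.
\item[(c)] If $m\in\{12,20\}$, then $d\in\{2,\ell\}$. If $m=16$, then $d\mid4$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of $n$ in $\OO/2\OO$ is $\sum_ax_a(x_ax_{-a})=\sum_ax_{2a}x_{-a}$, so (a) follows from \eqref{mod2}.

In (b) we have $\rho(-1)=-1$, and \eqref{R1} gives $4n\equiv1+5q\pmod8$. So $n$ is odd exactly when $\rho(2)=1$. By (a), this rules out both $2=1$ and $2=-1$ in $\Gamma$. Thus $d>1$, and $\ell$ is prime.

If $m\in\{12,20\}$, then $q\equiv5\pmod8$, so $\rho(2)=-1$ and $\rho(-1)=1$. Hence $d$ is even. If $m=16$, then $2$ is a square, so $d\mid4$.
\end{proof}

Suppose that $d>1$. Then $x_{-a}=x_a^{-1}$ by Lemma~\ref{order}(a). Put
$$
F(X)=(1+X)\prod_{a\in\Gamma}(1+x_aX)=\sum_ie_iX^i,\qquad P_i=1+\sum_{a\in\Gamma}x_a^i.
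$$
Squaring and inversion permute the $x_a$, so $e_i\in\F_2$ and $e_i=e_{m+1-i}$.

\begin{lemma}\label{sums}
If $d>1$, then $e_1=e_2=0$, and $P_{2^j\pm1}=0$ for $1\leqslant j<d$.
\end{lemma}

\begin{proof}
By \eqref{mod2}, $P_{2^j\pm1}=1+\sum_ax_{2^ja}x_{\pm a}=0$. In particular $e_1=P_1=0$. Next, $e_2$ is $\sum_ax_a=1$ plus the sum of $x_ax_{a'}$ over unordered pairs $a\neq a'$. The $\ell$ pairs with $a'=-a$ contribute $1$ each. The other pairs fall into $\ell-1$ classes according to the value of $\{a'/a,a/a'\}$, and each class contributes $1$ by \eqref{mod2}. So $e_2=1+\ell+(\ell-1)=0$.
\end{proof}

\begin{proposition}\label{d2}
We have $d\neq2$.
\end{proposition}

\begin{proof}
If $d=2$, then $4\mid m$ and $4=-1$ in $\Gamma$, so $x_a^5=1$. On each of the $m/4$ cosets of $\langle2\rangle$, the $x_a$ are either all $1$ or the four primitive fifth roots of unity. Let $s$ cosets be of the second kind. Then $F=(1+X^5)^s(1+X)^{m+1-5s}$, and $e_1=e_2=0$ gives $4\mid m+1-5s$. Hence $s=1$ or $(m,s)=(20,5)$.

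Take $b\notin\langle2\rangle$. If $s=1$, then $\sum_ax_ax_{-ab}=1+1+(m-8)=0$, contrary to \eqref{mod2}. If $(m,s)=(20,5)$, then the $x_a$ sum to $1$ on every coset. Adding the four equations $\sum_ax_ax_{-ab'}=1$ for $b'\in b\langle2\rangle$ now gives $\sum_ax_a=0$, again a contradiction.
\end{proof}

Call the periods \emph{trivial modulo $2$} if $r=m+1$ is prime and there are an isomorphism $\iota\colon\Gamma\to\F_r^*$ with $\iota(2)=2$ and a primitive $r$th root of unity $\zeta$ such that $y_a\equiv\zeta^{\iota(a)}\pmod{2\OO}$ for all $a$.

\begin{proposition}\label{large}
If $d=\ell$ and $m\neq10,16$, then $m\in\{6,12,18,22\}$ and the periods are trivial modulo $2$.
\end{proposition}

\begin{proof}
Here $\Gamma=\langle2,-1\rangle$. If $x_a=x_{ab}$ with $b\neq1$, then squaring and inverting gives $x_t=x_{tb}$ for all $t$. Then $\sum_tx_tx_{-tb}=m=0$, contrary to \eqref{mod2}. So the $x_a$ are distinct. None of them lies in $\F_4$, since otherwise all would. Consequently
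\begin{equation}\label{simple}
\text{$F$ has simple roots, and $F(\omega)\neq0$ for $\omega$ of order $3$.}
\end{equation}

We claim that $F=1+X^{m+1}$. For $m=6$, Lemma~\ref{sums} and \eqref{newton} give $e_1=e_2=e_3=0$, and the claim follows by symmetry. Let $m\geqslant12$. By Lemma~\ref{sums}, $P_i=0$ for $i=1,3,5,7,9,15,17$, and hence for all even $i$ with $2\leqslant i\leqslant20$. Now \eqref{newton} gives $e_i=0$ for odd $i\leqslant9$, then $P_{11}=e_{11}$ and $P_{13}=e_{13}$, and finally
\begin{equation}\label{1517}
e_{15}=e_4e_{11},\qquad e_{17}=e_4e_{13}+e_6e_{11}.
\end{equation}
By symmetry,
$$
F(X)=E(X)+X^{m+1}E(1/X),\qquad E(X)=1+\sum_{i=2}^{\ell-5}e_{2i}X^{2i}.
$$
Moreover $E(1)=F'(1)=1$ by \eqref{simple}. This gives $E=1$ for $m=12,14$. For the other values, the table rewrites \eqref{1517} by symmetry and lists its solutions with $E(1)=1$ and $E\neq1$. They are found by taking $e_4=0$ and $e_4=1$ in turn.
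$$
\begin{array}{c|l|l}
m&\text{equations}&E\\ \hline
18&e_4=e_4e_8,\quad 0=e_4e_6+e_6e_8&1+X^4+X^8\\
20&e_6=e_4e_{10},\quad e_4=e_4e_8+e_6e_{10}&1+X^8+X^{10},\quad 1+X^4+X^8\\
22&e_8=e_4e_{12},\quad e_6=e_4e_{10}+e_6e_{12}&1+X^{10}+X^{12},\quad 1+X^6+X^{12},\\
&&1+X^4+X^6+X^8+X^{12}
\end{array}
$$
The first four polynomials give $F(\omega)=0$. The last two are palindromic squares, so that $F=(1+X^{11})E$ has a repeated root. Each case contradicts \eqref{simple}, and the claim is proved.

By \eqref{simple}, $3\nmid m+1$. So $m\in\{6,12,18,22\}$, and $r=m+1$ is prime. Writing $x_a=x_1^{\iota(a)}$ defines a bijection $\iota\colon\Gamma\to\F_r^*$ with $\iota(1)=1$, $\iota(2a)=2\iota(a)$ and $\iota(-a)=-\iota(a)$. It is an isomorphism because $\Gamma=\langle2,-1\rangle$. Take for $\zeta$ the $r$th root of unity that lifts $x_1$.
\end{proof}

\begin{proposition}\label{sixteen}
If $m=16$ and $d=4$, then the periods are trivial modulo $2$.
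\end{proposition}

\begin{proof}
Now $2^4=-1$ in $\Gamma$, so $x_a^{17}=1$. In $\F_{17}^*$ the powers of $2$ are the squares, and $3$ is a nonsquare. Hence $P_1=P_3=0$ implies $P_1=\dots=P_{16}=0$, and $F=1+X^{17}$ by \eqref{newton} and symmetry. As before, $x_a=x_1^{\iota(a)}$ for a bijection $\iota\colon\Gamma\to\F_{17}^*$ with $\iota(1)=1$ and $\iota(2a)=2\iota(a)$.

Choose $\gamma\in\Gamma$ with $\gamma^2=2$. Then $\gamma$ generates $\Gamma$, and $g=\iota(\gamma)$ is a nonsquare. It suffices to show that $\kappa=2/g^2$ equals $1$, for then $\iota(\gamma^i)=g^i$ for all $i$.

The function $T(u)=\sum_{i=0}^7x_1^{2^iu}$ on $\F_{17}^*$ takes one value on squares and another on nonsquares, and these two values have sum $1$. For any nonsquare $u=2^jg$, equation \eqref{mod2} with $b=2^j\gamma$ reads
$$
T(1-u)+T\bigl(g(1-\kappa u)\bigr)=1.
$$
So $1-u$ and $1-\kappa u$ have the same quadratic character. Since $\kappa$ is a square, we may iterate. If $\kappa\neq1$, then $-1$ is a power of $\kappa$, and $1-u$ and $1+u$ have the same character. This fails for $u=5$, since $-4$ is a square modulo $17$ and $6$ is not.
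\end{proof}

\subsection{Lifting}

\begin{proposition}\label{lift}
If $m\in\{6,12,16,18,22\}$, then the periods are not trivial modulo $2$.
\end{proposition}

\begin{proof}
Suppose that they are, and identify $\Gamma$ with $\F_r^*$ by $\iota$. The numbers $z_a=\zeta^a$ are the periods of the difference set $\{1\}$ in $\F_r$, so they satisfy Lemma~\ref{rel} with $N=1$. Assume that $y_a=z_a+2^j\delta_a$ with $j\geqslant1$ and all $\delta_a\in\OO$, and write $N=1+2^j\nu$ with $\nu\in\OO$. We show that all $\delta_a\equiv0$, where $\equiv$ denotes congruence modulo $2\OO$. To do so we compare the identities for $y$ and $z$ modulo $2^{j+1}$.

Since $\sum_a\rho(a)\delta_a\equiv\sum_a\delta_a=0$, the two values of $Y(\rho)$ agree modulo $2^{j+1}$. They are units, as $Y(\rho)\equiv Y(1)$. The two left sides of \eqref{R4} also agree modulo $2^{j+1}$, because the terms linear in $\delta$ add up to $2^{j+1}\sum_t\rho(t)\delta_tz_{a^2/t}$. Hence $\delta_a\equiv\delta_{-a}$ for all $a$. Now $y_ay_{-a}=N$ gives
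$$
\delta_a\equiv\nu/u_a,\quad\text{where $u_a=\zeta^a+\zeta^{-a}$ is a unit.}
$$
As $m$ is even, \eqref{R2} gives $\sum_a(\delta_az_{-ab}+z_a\delta_{-ab})\equiv0$ for $b\neq1$. That is,
\begin{equation}\label{nu}
\nu\bigl(\sigma(b)+\sigma(b^{-1})\bigr)\equiv0,\quad\text{where }\ \sigma(b)=\sigma(-b)=\sum_{a=1}^{\ell}\frac{u_{ab}}{u_a}.
\end{equation}
For an odd integer $b$ with $0<b<r$,
$$
\frac{u_{ab}}{u_a}\equiv\frac{\zeta^{ab}-\zeta^{-ab}}{\zeta^a-\zeta^{-a}}=1+\sum_{i=1}^{(b-1)/2}u_{2ia},
\qquad\text{so}\qquad \sigma(b)\equiv\ell+\frac{b-1}2.
$$
For $r=7,13,17,19,23$ take, respectively,
$$
(b,b')=(3,5),\ (3,9),\ (5,7),\ (3,13),\ (7,13).
$$
In each case $bb'=\pm1$ in $\F_r$ and $(b'-b)/2$ is odd. So \eqref{nu} gives $\nu\equiv0$, and all $\delta_a\equiv0$.

By induction on $j$ we obtain $y_a=z_a$. Then $N=1$ and $Q=m+1$, contrary to Lemma~\ref{Q}.
\end{proof}

\section{Results and problems}\label{res}

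\subsection{The remaining cases}

First let $\ell$ be odd, and let $\varphi$ be a character of $\Gamma$ of order $\ell$. For $t\in\Z/\ell\Z$ put $g_t=Y(\varphi^t)/\sqrt Q$ and $h_t=g_{2t}/g_t$. Then $g_0=-1/\sqrt Q$, while $g_{-t}=\ol{g_t}=1/g_t$ for $t\neq0$. Proposition~\ref{gauss} gives $Y(\varphi^t\rho)=\ol\varphi^{\,t}(4)Y(\rho)h_t$ and $Y(\rho)^2=-Q$. Since $\rho(-1)=-1$, equation \eqref{R3} becomes
\begin{equation}\label{gh}
\sum_tg_tg_{s-t}+\ol\varphi^{\,s}(4)\sum_th_th_{s-t}=0\qquad(s\neq0).
\end{equation}
We write $w=\ol\varphi^{\,2}(4)=(1+i\tau)/(1-i\tau)$ with $\tau$ real.

\begin{proposition}\label{ten}
We have $m\neq10$.
\end{proposition}

\begin{proof}
Suppose that $m=10$. Put $A=g_1^2g_3=a+ia'$ and $B=g_3^2g_4=b+ib'$. Dividing \eqref{gh} for $s=2$ by $g_2$ gives
$$
2g_0+A+2B+w(2B+\ol A+2A)=0.
$$
Replacing $\varphi$ by $\varphi^2$ turns $(A,B,w)$ into $(\ol B,A,w^2)$, and $\tau$ into some $\tau'$. Multiply the two equations by $1-i\tau$ and $1-i\tau'$, and take real and imaginary parts. With $U=g_0-a$ and $V=g_0-b$, we get
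$$
g_0=-2(a+b),\qquad a'+2b'=\tau U,\qquad 2a'-b'=\tau'V.
$$
If $w=1$, then $a'=b'=0$, so $a,b\in\{\pm1\}$ and $g_0\in\{0,\pm4\}$. This contradicts $Q>1$.

Otherwise choose $\varphi$ so that $w=e^{2\pi i/5}$. Then $\tau^2=5-2\sqrt5$, $\tau'^2=5+2\sqrt5$ and $\tau\tau'=\sqrt5$. Since $U^2-V^2=5(a^2-b^2)$,
\begin{align*}
0=25(|A|^2-|B|^2)&=5(U^2-V^2)+(\tau U+2\tau'V)^2-(2\tau U-\tau'V)^2\\
&=\sqrt5\,\bigl((\sqrt5-1)U+(\sqrt5+1)V\bigr)^2.
\end{align*}
Together with $U+V=\frac52g_0$, this gives $U=\frac54(1+\sqrt5)g_0$ and $V=\frac54(1-\sqrt5)g_0$. Hence
$$
2=(a^2+b^2)+\tfrac15(\tau^2U^2+\tau'^2V^2)=\tfrac{63}4g_0^2+\tfrac{25}4g_0^2=22g_0^2.
$$
So $Q=11$, contrary to Lemma~\ref{Q}.
\end{proof}

\begin{proposition}\label{eighteen}
If $m=18$, then $d=9$.
\end{proposition}

\begin{proof}
Suppose that $d\mid3$, so that $\varphi(2)^3=1$ and $\tau^2\in\{0,3\}$. For $a\in\F_q^*$, the number of $x\in H$ with $1-x\in aH$ equals the number of pairs in $H\times H$ with difference $a$. This is $\lambda$, except that it is $\lambda-1$ when $D=M$ and $a\in\pm H$. Now $\varphi(\pm1)=1$ and $\prod_{a\in\Gamma}\varphi(a)=1$, so $\varphi$ takes the value $1$ at $\prod_{x\in H\setminus\{1\}}(1-x)=f=-1/18$. Therefore $\varphi(3)^3=1$, and Proposition~\ref{gauss} with $j=3$ gives
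\begin{equation}\label{triple}
g_1g_4g_7=g_3,\qquad g_2g_5g_8=g_6.
\end{equation}

Put $J_t=g_tg_{2t}g_6$, $J=J_1+J_4+J_7$ and $C=g_6^3=a+ib$. Note that $h_th_{2t}g_6=J_{4t}$ for $t=1,4,7$. Thus \eqref{gh} for $s=3$, multiplied by $g_6$, reads
$$
(2g_0+2J+C)+(2C+2J+\ol C)=0,\qquad\text{so}\qquad J=-\tfrac12g_0-a-\tfrac12ib.
$$
For $s=2$ we multiply by $g_7$. By \eqref{triple},
\begin{gather*}
g_1^2g_7=\ol{J_4},\qquad g_3g_8g_7=g_4g_7^2=h_2g_7=\ol{J_1},\qquad h_1^2g_7=J_4,\\
g_5g_6g_7=h_3h_8g_7=h_4h_7g_7=J_7,\qquad h_5h_6g_7=\ol C,
\end{gather*}
and so
$$
2g_0+\ol{J_4}+4\ol{J_1}+2J_7+w\bigl(2\ol{J_1}+J_4+4J_7+2\ol C\bigr)=0.
$$
Replacing $\varphi$ by $\varphi^4$ permutes $J_1,J_4,J_7$ cyclically and fixes $C$ and $w$. Adding the three equations obtained in this way gives
$$
6g_0+5\ol J+2J+w(2\ol J+5J+6\ol C)=0.
$$
Substitute for $J$, multiply by $1-i\tau$, and take real and imaginary parts:
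$$
g_0+8a=9\tau b,\qquad b=\tau(a-g_0).
$$
If $\tau=0$, then $a=\pm1$ and $g_0=\mp8$, contrary to $Q>1$. If $\tau^2=3$, then $a=\frac{28}{19}g_0$ and $b=\frac9{19}\tau g_0$, so $|C|=1$ gives $Q=1027/361$. Since $c\in\{-1,17\}$, the number $q=c^2Q$ is then not an integer.
\end{proof}

\begin{proposition}\label{sixteenone}
If $m=16$, then $d\neq1$.
\end{proposition}

\begin{proof}
Suppose that $d=1$. Let $\chi$ be a character of $\Gamma$ of order $16$, so that $\chi(4)=1$. This time put $g_t=Y(\chi^t)/Y(\rho)$ for $t\in\Z/16\Z$. As $Y(\rho)^2=Q$, the number $g_0$ is real with $g_0^2=1/Q$. Also $g_8=1$, and for $t\neq0$ Proposition~\ref{gauss} gives $|g_t|=1$, $g_tg_{-t}=(-1)^t$ and $g_tg_{t+8}=g_{2t}$. In particular,
$$
g_1=-g_2g_7,\qquad g_3=-g_5g_6,\qquad g_2=g_4g_6.
$$
Define
$$
A=g_1g_7,\quad R=g_2g_6,\quad S=g_4^2,\quad U=\frac{g_3}{g_1g_2},\quad V=\frac{g_7}{g_2g_5},
$$
and note that $UV=\ol R\,\ol S$. Let a star denote the effect of replacing $\chi$ by $\chi^3$. Then $A^*=g_3g_5$, $R^*=R$, $S^*=\ol S$, $U^*=g_4/(g_1g_3)$ and $V^*=g_4g_5g_7$.

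By \eqref{R3}, the numbers $(-1)^tg_tg_{s-t}/g_s$ have sum zero for each $s\neq0$. For $s=2,4,8$ their values are as follows, where $t$ and $s-t$ give the same value.
$$
\begin{array}{c|ccccccccc}
s=2,\ t=&0&1&9&3&7&4&5&8&6\\
&g_0&A&\ol A&U&V&\ol R&-\ol R&\ol R&\ol S\\[2pt] \hline
s=4,\ t=&0&2&10&5&7&1&9&6&8\\
&g_0&R&\ol R&-U&-V&-\ol{U^*}&-\ol{V^*}&\ol S&\ol S\\[2pt] \hline
s=8,\ t=&0&4&12&1&9&3&11&2&10\\
&g_0&S&\ol S&-A&-\ol A&-A^*&-\ol{A^*}&R&\ol R
\end{array}
$$
In each row the second and third entries occur once and the others twice. Hence
\begin{align}
g_0+\re A+U+V+\ol R+\ol S&=0,\label{s2}\\
g_0+\re R+2\ol S-U-V-\ol{U^*}-\ol{V^*}&=0,\label{s4}\\
g_0+2\re R+\re S-2\re(A+A^*)&=0.\label{s8}
\end{align}
Add \eqref{s2}, the complex conjugate of its starred version, and \eqref{s4}. The result is $3g_0+\re(A+A^*)+3\re R+4\ol S=0$. So $S=\pm1$, and \eqref{s8} gives
\begin{equation}\label{lin}
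7g_0+8\re R+9S=0.
\end{equation}
If $R=S$, then $|g_0|=17/7$, contrary to $Q>1$. Thus $RS\neq1$.

The number $W=U+V+\ol R+\ol S$ is real by \eqref{s2}. Its four terms have modulus $1$ and $UV=\ol R\,\ol S$, so $\ol W=RSW$. Therefore $W=0$ and $\re A=-g_0$. In the same way $\re A^*=-g_0$. Now \eqref{s8} reads $5g_0+2\re R+S=0$, which with \eqref{lin} gives $13g_0=5S$. So $q=169c^2/25$ with $c\in\{-1,15\}$. Neither $169/25$ nor $39^2$ is a prime power.
\end{proof}

\subsection{Results for $m\leqslant22$}

\begin{theorem}\label{main}
Let $m\leqslant22$ be even with $m\notin\{2,4,8\}$, and let $q\equiv1\pmod m$ be a prime power. Then neither $H_{q,m}$ nor $M_{q,m}$ is a nontrivial difference set in $\F_q$.
\end{theorem}

\begin{proof}
Suppose that one of them is. By Proposition~\ref{ten}, $m\neq10$. Lemma~\ref{order} and Propositions \ref{d2}, \ref{eighteen} and \ref{sixteenone} show that $d=4$ if $m=16$, and that $d=\ell$ otherwise. By Propositions \ref{large} and \ref{sixteen}, $m\in\{6,12,16,18,22\}$ and the periods are trivial modulo $2$. This contradicts Proposition~\ref{lift}.
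\end{proof}

\subsection{Other problems}

The classification conjectured in \cite{Xia} predicts that there are no nontrivial examples for any even $m\geqslant24$, and we prove nothing in that range. The proof of Proposition~\ref{lift} does apply to every prime $r=m+1$ for which a suitable pair $(b,b')$ exists. The proof of Proposition~\ref{large} uses only the first few vanishing power sums, and the number of undetermined coefficients of $E$ grows with $m$. This suggests the following question.

\begin{question}
Let $m\geqslant24$ be even, and suppose that $2$ generates $\Gamma/\{\pm1\}$. Do the relations \eqref{mod2} and $x_ax_{-a}=1$ force $F=1+X^{m+1}$?
\end{question}

\end{document}
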